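\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\co}{\colon\thinspace}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Invariant graphs of minimal entropy]{Rational maps without
invariant graphs of minimal entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cui, Gao and Zeng proposed to define the core entropy of a
postcritically finite rational map as the infimum of the entropies of
its invariant graphs. They, and also Bartholdi, Dudko and Pilgrim,
raised the question of whether a graph of minimal entropy exists. We
show that it need not. When the Julia set is the sphere, we identify
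the infimum with a growth rate of fat path distances. We determine
which Latt\`es maps attain it. We then construct a rational map with
four postcritical points and hyperbolic orbifold which has no graph of
minimal entropy, whether or not iterates are allowed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the least entropy that a postcritically finite
rational map can have on an invariant graph.

In low-dimensional dynamics one expects a combinatorial class to have a
best one-dimensional model. A pseudo-Anosov mapping class of a punctured
surface is represented by many graph maps, and a train track map has the
least entropy among them \cite{BH}. A postcritically finite polynomial
has a Hubbard tree. W.~Thurston called the entropy on this tree the
\emph{core entropy} of the polynomial \cite{Th}. It has become a basic
tool for studying parameter space; see \cite{DS,Ti}.

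A rational map $f$ has no evident Hubbard tree, but its iterates have
invariant graphs. For maps whose Julia set is the sphere this was proved
by Cannon, Floyd and Parry \cite{CFP2} and by Bonk and Meyer \cite{BM}.
It was extended to Sierpi\'nski carpet Julia sets in \cite{GHMZ} and to
all postcritically finite rational maps in \cite{CGZ1,CGZ2}; see also
\cite{FPP2}. These graphs are far from unique, and entropy is a natural
way to choose among them.

Suppose that the Julia set of $f$ is the sphere. Call a finite connected
graph \emph{spanning} if it contains the postcritical set. Cui, Gao and
Zeng \cite[\S 1.2]{CGZ2} propose
\[
h(f)=\inf\Big\{\tfrac1n\,\htop(f^n|G)\ :\ n\ge1,\ G\text{ spanning},\
f^n(G)\subseteq G\Big\}
\]
as the core entropy of $f$, with a similar definition when the Fatou set
is nonempty. They ask whether some graph attains this infimum.
Bartholdi, Dudko and Pilgrim \cite[Prologue]{BDP} suggest an invariant
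graph of minimal entropy as the counterpart of a Hubbard tree or a train
track. They regard their finiteness theorem for non-Latt\`es maps with
four postcritical points as evidence that such graphs exist, and they
note that existence is open even with three postcritical points.

We answer the question in the negative. Here is a guide to the paper
and its results.

\S\ref{sec:defns} fixes terminology and states the results which we
quote.

\S\ref{sec:fat} recalls the idea on which the paper rests. It comes from
Floyd, Parry and Pilgrim \cite[\S\S 5, 6]{FPP}. They measure distance in
the orbifold universal cover by counting tiles of level $m$, and they
observe that a lift of $f^{-m}$ carries tiles of level 0 to tiles of
level $m$. This gives an inequality between lengths, and the curves for
which equality holds are very special. They use this to decide when the
virtual endomorphism of $f$ is contracting. We apply it to the edges of
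an invariant graph. The inequality bounds entropy from below, and the
case of equality obstructs the existence of a minimizer.

\S\ref{sec:formula} computes $h(f)$. Let $\delta_m$ be the largest
level $m$ distance between the two ends of a level 0 edge.\medskip

\noindent{\bf Theorem \ref{thm:formula}:} \emph{If $f$ is a
postcritically finite rational map whose Julia set is the sphere, then
$h(f)=\lim_{m\to\infty}\frac1m\log\delta_m$.}\medskip

\S\ref{sec:lattes} treats Latt\`es maps.\medskip

\noindent{\bf Theorem \ref{thm:lattes}:} \emph{A Latt\`es map $f$ with
multiplier $\lambda$ has $h(f)=\log|\lambda|$. The infimum is attained
if and only if some positive power of $\lambda$ is real.}\medskip

This already gives a map with three postcritical points for which the
infimum is not attained. But Latt\`es maps are exceptions to many
theorems, and one might also suspect that the use of iterates is to
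blame. Our main result, proved in \S\S\ref{sec:rule}--\ref{sec:height},
removes both objections.\medskip

\noindent{\bf Theorem \ref{thm:main}:} \emph{There is a rational map $f$
of degree 23, with four postcritical points, hyperbolic orbifold and
Julia set the sphere, such that
\begin{enumerate}
\item there are $f$-invariant spanning graphs with entropy arbitrarily
close to $\log3$;
\item $\htop(f^n|G)>n\log3$ for every $n\ge1$ and every $f^n$-invariant
spanning graph $G$.
\end{enumerate}}

The map has an invariant arc which has length zero in the relevant
pseudometric, but which carries entropy $\log5$. A graph can avoid this
arc by an arbitrarily short detour. A graph of entropy exactly $\log3$
cannot afford any detour.

\S\ref{sec:questions} lists some questions. In particular, all of our
maps have empty Fatou set, and we do not decide what happens for
hyperbolic rational maps.

\section{Basic definitions}\label{sec:defns}

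A \emph{Thurston map} is an orientation-preserving branched covering
$f\co S^2\to S^2$ of degree at least 2 whose postcritical set $P=P_f$ is
finite. Thurston maps $f$ and $g$ are \emph{equivalent} if
$h_0\circ f=g\circ h_1$ for orientation-preserving homeomorphisms
$h_0,h_1\co(S^2,P_f)\to(S^2,P_g)$ which are isotopic rel $P_f$.

A Jordan curve $C\supseteq P$ determines a cell structure of \emph{level}
$m$ for every $m\ge0$. Its 1-skeleton is $f^{-m}(C)$, its vertex set is
$f^{-m}(P)$, and its closed 2-cells are called \emph{tiles}. The edges of
level 0 are the \emph{sides} of $C$. The map $f$ is \emph{expanding} if
the largest diameter of a level $m$ tile tends to 0. This does not depend
on $C$. We use the following results of Bonk and Meyer.
\begin{enumerate}
\item[(BM1)] A rational Thurston map is expanding if and only if its
Julia set is the sphere, if and only if it has no periodic critical
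points \cite[Proposition 2.3]{BM}.
\item[(BM2)] Equivalent expanding Thurston maps are topologically
conjugate \cite[Theorem 11.1]{BM}.
\item[(BM3)] If $f$ is expanding, then $|P|\ge3$ and some iterate of $f$
has an invariant Jordan curve containing $P$
\cite[Lemma 6.1, Theorem 15.1]{BM}.
\item[(BM4)] If $f$ is expanding, then there are a metric on $S^2$ and
constants $c,\Theta>1$ such that cells of level $j$ have diameter at most
$c\Theta^{-j}$, and disjoint cells of level $j$ are at distance at least
$c^{-1}\Theta^{-j}$ \cite[Chapter 8]{BM}.
\end{enumerate}

A \emph{finite subdivision rule} $\cR$ on $S^2$ consists of a cell
structure whose tiles are polygons, a subdivision of it, and a
\emph{subdivision map} which takes every open cell of the subdivision
homeomorphically to an open cell of the original structure. Our
subdivision maps are Thurston maps. The rule is \emph{edge subdividing}
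if every edge is eventually properly subdivided. It is \emph{edge
separating} if, for any two disjoint edges of a tile, some iterated
subdivision of that tile has no tile containing subedges of both.

Rules with subdivision maps $g$ and $g'$ are \emph{weakly isomorphic} if
$g'\circ h_1=h_0\circ g$ for cellularly isotopic cellular isomorphisms
$h_0$ and $h_1$. Invariant subgraphs of the two 1-skeleta then
correspond, and corresponding edges map over corresponding edges.

\begin{lemma}\label{lemma:straight}
Let $F$ be an expanding Thurston map without periodic critical points.
Let $\cR$ be an edge subdividing and edge separating finite subdivision
rule whose subdivision map $g$ is equivalent to $F$. Suppose that the
1-skeleton of $\cR$ contains a Jordan curve through $P_g$. Then $F$ is
the subdivision map of a rule which is weakly isomorphic to $\cR$.
\end{lemma}

\begin{proof}
The map $g$ has no periodic critical points. So the local degrees of its
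iterates are bounded, and the valences in the subdivisions of $\cR$ are
bounded. An edge subdividing and edge separating rule of bounded valence
is weakly isomorphic to a rule whose tile diameters tend to 0. This is
\cite[Theorem 2.3]{CFP1}; see also \cite[Theorem 3.4]{FPP}. Let $g'$ be
the subdivision map of the latter rule. Every tile of $g'$ determined by
the Jordan curve is a union of boundedly many tiles of the rule of the
same level. So $g'$ is expanding, and (BM2) conjugates it to $F$.
\end{proof}

We will often take $g=F\circ\varphi$, where $\varphi$ is a homeomorphism
isotopic to the identity rel $P$. This way of passing from graphs which
are invariant up to isotopy to invariant graphs goes back to
\cite{CFP2,BM}.

\section{Fat paths and invariant graphs}\label{sec:fat}

In this section and the next, $f$ is a postcritically finite rational map
whose Julia set is the sphere, and $C$ is a Jordan curve containing $P$.

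\emph{The orbifold universal cover.} Let $\pi\co D\to S^2$ be the
universal covering map of the orbifold of $f$; see \cite[Appendix A]{BM}.
The orbifold weights are finite, so $\pi$ is surjective. It is branched
only over $P$. The cell structure of every level lifts to $D$.

\emph{Inverse lifts.} An \emph{inverse lift} of $f^m$ is a continuous map
$\Phi\co D\to D$ with $f^m\circ\pi\circ\Phi=\pi$. Whenever
$\pi(x)=f^m(\pi(y))\notin P$, there is an inverse lift with $\Phi(x)=y$.
An inverse lift of $f^m$ takes cells of level $j$ onto cells of level
$j+m$. Every edge or tile of level $m$ is the image of one of level 0
under some inverse lift. Because a compact subset of $D$ meets only
finitely many tiles of level 0, we have the following form of
\cite[Lemma 6.1]{FPP}.

\begin{lemma}\label{lemma:cover}
For every compact set $Y\subseteq D$ there is a constant $K$ such that,
for every $m$ and every inverse lift $\Phi$ of $f^m$, the set $\Phi(Y)$
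is covered by at most $K$ tiles of level $m$. \qed
\end{lemma}

\emph{Fat path distances.} For $x,y\in D$, let $d_m(x,y)$ be the least
number of level $m$ tiles which cover a path from $x$ to $y$. Valences
are bounded, so this is the fat path pseudometric of \cite{FPP} up to
uniform additive and multiplicative constants. Let $\delta_m$ be the
maximum of $d_m(x,y)$, where $x$ and $y$ are the ends of a level 0 edge
of $D$. Define $L_m$ in the same way, using the least number of edges in
a level $m$ edge path from $x$ to $y$. Tiles which meet have a vertex in
common, so
\[
\delta_m\le L_m\le|P|\,\delta_m .
\]

\begin{lemma}\label{lemma:limit}
The limit
\[
\eta(f)=\lim_{m\to\infty}\tfrac1m\log\delta_m=\inf_{m\ge1}\tfrac1m\log L_m
\]
exists and is independent of $C$. Moreover, $\eta(f^n)=n\,\eta(f)$.
\end{lemma}

\begin{proof}
Applying inverse lifts of $f^j$ shows that the ends of every level $j$
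edge are joined by at most $L_m$ edges of level $j+m$. Hence
$L_{j+m}\le L_jL_m$, which gives the limit.

Let $C'$ be another curve, with distances $d'_m$. There are finitely many
level 0 tiles up to deck transformations, so Lemma~\ref{lemma:cover}
gives $d_m\le Kd_m'$ with $K$ independent of $m$. The ends of a level 0
edge for $C$ are joined by boundedly many level 0 edges for $C'$. So
$\delta_m/\delta'_m$ is bounded, and by symmetry so is its reciprocal.
The last assertion is clear.
\end{proof}

\emph{Markov graphs.} Let $F=f^n$, and let $G$ be a spanning graph with
$F(G)\subseteq G$. We call $G$ a \emph{Markov graph} if it comes with a
finite vertex set $V$ such that $F(V)\subseteq V$ and $V$ contains $P$
and all points of valence other than 2. The closures of the components of
$G\setminus F^{-k}(V)$ are the \emph{subedges of depth} $k$. The map from
an open subedge of depth $k$ to $G\setminus V$ given by $F^k$ is proper
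and locally injective. So it is a homeomorphism onto an open edge.

The \emph{transition matrix} $M$ has as its entry $M_{ee'}$ the number of
depth 1 subedges of $e$ which map onto $e'$. The entries of $M^k$ count
subedges of depth $k$ in the same way. We write $\rho$ for spectral
radius. We say that $e$ \emph{leads to} $e'$ if $(M^k)_{ee'}>0$ for some
$k\ge0$. A \emph{class} is a maximal set $S$ of edges which lead to each
other, and $M_S$ is the corresponding diagonal block of $M$.

\begin{lemma}\label{lemma:markov}
Let $F=f^n$.
\begin{enumerate}
\item Every $F$-invariant spanning graph contains a Markov graph.
\item For every Markov graph $G$ there is a constant $K$ such that every
subedge of depth $k$, and each of its lifts to $D$, is covered by at most
$K$ tiles of level $nk$.
\item For every Markov graph $G$ we have $\htop(F|G)=\log\rho(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
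Given an invariant spanning graph $G$, prune hanging trees until every
point of valence 1 lies in $P$. This leaves a spanning graph $G'$.
Suppose that $F(G')\not\subseteq G'$. Choose $x\in G'$ so that $F(x)$ is
as far as possible from $G'$ in a path metric on $G$. Then $F(x)\notin P$,
so $x$ is neither critical nor in $P$. Hence $F(G')$ leaves $F(x)$ in at
least two directions. Since $F(x)$ lies in a hanging tree, one of these
directions leads away from $G'$. This is a contradiction, so $G'$ is
invariant. A branch point of $G'$ maps either to a branch point or into
$P$. Thus $P$ and the branch points form an invariant vertex set. This
proves statement 1.

A lift of a subedge of depth $k$ is the image of a lift of an edge under
an inverse lift of $F^k$. So statement 2 follows from
Lemma~\ref{lemma:cover}.

By statement 2, every nested sequence of subedges, one of each depth,
shrinks to a point. This exhibits $F|G$ as a factor of the one-sided
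subshift of finite type with matrix $M$. The fibers have bounded
cardinality, because the valences of $G$ are bounded. Such a factor map
preserves entropy. This proves Lemma~\ref{lemma:markov}.
\end{proof}

In the cases of equality we use the following standard fact.

\begin{lemma}\label{lemma:pf}
Let $A$ be a nonnegative irreducible matrix with $\rho(A)\le\mu$. If
$v\ge0$ and $Av\ge\mu v$, then $Av=\mu v$.
\end{lemma}

\begin{proof}
Let $w$ be a positive left eigenvector of $A$ for $\rho(A)$. Then
$w(Av-\mu v)=(\rho(A)-\mu)wv\le0$, while $Av-\mu v\ge0$.
\end{proof}

\section{The entropy formula}\label{sec:formula}

\begin{thm}\label{thm:formula}
If $f$ is a postcritically finite rational map whose Julia set is the
sphere, then $h(f)=\lim_{m\to\infty}\frac1m\log\delta_m$.
\end{thm}

\begin{proof}
We first show that $h(f)\ge\eta(f)$. By Lemma~\ref{lemma:markov} it
suffices to consider a Markov graph $G$ for $f^n$. The faces of $G$ are
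open disks disjoint from $P$. So $\pi^{-1}(G)$ is the 1-skeleton of a
cell structure on $D$, and hence it is connected. The ends of a level 0
edge are therefore joined by boundedly many lifts of edges of $G$. Cut
these into subedges of depth $k$. Statement 2 of
Lemma~\ref{lemma:markov} shows that $\delta_{nk}$ is at most a constant
times $\|M^k\|$. Hence $n\,\eta(f)\le\log\rho(M)=\htop(f^n|G)$.

We turn to the reverse inequality. Replacing $f$ by $f^n$ multiplies both
$h$ and $\eta$ by $n$. So by (BM3) we may assume that $f(C)\subseteq C$.
It suffices to show that $h(f)\le\log L$, where $L=L_1$. Indeed, applying
this to $f^q$ gives $h(f)\le\frac1q\log L_q$ for every $q$. We work in
$S^2$ with the metric of (BM4).

The ends of a level $j$ edge $\sigma$ are joined by at most $L$ edges of
level $j+1$. We repeat this replacement. For every $m\ge j$ we obtain a
level $m$ edge path $\sigma^{(m)}$ with the same ends as $\sigma$ and at
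most $L^{m-j}$ edges. It stays within distance
$\sum_{i>j}Lc\Theta^{-i}=K\Theta^{-j}$ of $\sigma$, where $K$ is a
constant. Fix a positive integer $s$ with $K\Theta^{-s}\le1/(3c)$, and let
$a$ be the number of level 1 edges in $S^2$.

Now let $m$ be large. Let $e$ be a side of $C$, and let $e^*$ be the
union of the other sides. For $1\le j\le m-s$, let $W_j$ be the set of
level $j$ edges in $e$ which miss $P$ but lie in a level $j-1$ edge which
meets $P$. Then $|W_j|\le2a$, and every member of $W_j$ is at distance at
least $c^{-1}\Theta^{-j}$ from $e^*$. The side $e$ is the union of the
members of the sets $W_j$ and its two end edges of level $m-s$.

Keep the two end edges. Cut every member of $W_j$ into edges $\sigma$ of
level $j+s$, and replace each $\sigma$ by $\sigma^{(m)}$. Then erase
loops. The result is an arc $e'\subseteq f^{-m}(C)$ with the same ends as
$e$. It has at most $K'mL^m$ edges, where $K'$ does not depend on $m$. By
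the choice of $s$, for every $y\in e'$ there is $x\in e$ with
\begin{equation}\label{eq:third}
\dist(x,y)\le\tfrac13\dist(x,e^*).
\end{equation}

It follows that $e'$ meets $e^*$ only at its ends. Let $e_1$ and $e_2$ be
distinct sides, let $y_i\in e_i'$, and choose $x_i\in e_i$ as in
\eqref{eq:third}. Then $\dist(y_1,y_2)\ge\frac13\dist(x_1,x_2)$. If
$y_1=y_2$, then $x_1=x_2\in P$ and $y_1=x_1$. So the arcs $e'$ form a
Jordan curve $C'$. Moreover, the distance between disjoint sides of $C'$
has a positive lower bound independent of $m$.

Replace the sides of $C$ by the sides of $C'$ one at a time. At each step
the remaining sides form an arc containing $P$, and the old and new sides
join the ends of this arc through its complement. So each step is
realized by an isotopy rel $P$. We obtain a homeomorphism $\varphi$,
isotopic to the identity rel $P$, with $\varphi(C)=C'$.

Since $C'\subseteq f^{-m}(C)$, the map $f^m\circ\varphi$ is the
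subdivision map of a finite subdivision rule with 1-skeleton $C$. Cells
of level $m$ are small, so for large $m$ this rule is edge subdividing
and edge separating. By Lemma~\ref{lemma:straight}, $f^m$ has a Markov
graph whose transition matrix has row sums at most $K'mL^m$. Thus
$h(f)\le\frac1m\log(K'mL^m)$. Letting $m\to\infty$ proves
Theorem~\ref{thm:formula}.
\end{proof}

\section{Latt\`es maps}\label{sec:lattes}

Let $f$ be a Latt\`es map. Then $D=\mathbb C$, and the deck group is a
crystallographic group whose rotations have orders dividing 12. We have
$f(\pi(z))=\pi(\lambda z+\beta)$ with $|\lambda|>1$. We call $\lambda$
the \emph{multiplier} of $f$. It is determined up to a root of unity.

\begin{thm}\label{thm:lattes}
A Latt\`es map $f$ with multiplier $\lambda$ has $h(f)=\log|\lambda|$.
The infimum is attained if and only if some positive power of $\lambda$
is real.
\end{thm}

\begin{proof}
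The level $m$ tiling of $\mathbb C$ is the image of the level 0 tiling
under a similarity of ratio $|\lambda|^{-m}$. So $\delta_m$ is comparable
to $|\lambda|^m$, and Theorem~\ref{thm:formula} gives
$h(f)=\log|\lambda|$.

Suppose that $\lambda^n$ is real. Choose two independent translations in
the deck group. Take all lines through points of $\pi^{-1}(P)$ which are
parallel to one of these, together with their images under the deck
group. The union of these lines is connected and locally finite. The
$n$th iterate of $z\mapsto\lambda z+\beta$ maps it into itself, because
this iterate preserves directions and maps $\pi^{-1}(P)$ into itself. So
the lines project to a Markov graph for $f^n$. The Euclidean lengths of
its edges form a positive eigenvector of $M$ with eigenvalue
$|\lambda|^n$. Hence the infimum is attained.

Conversely, suppose that the infimum is attained. Then some iterate
$F=f^n$ has a Markov graph with $\rho(M)\le\mu$, where $\mu=|\lambda|^n$.
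Choose a class $S$ which leads to no edge outside $S$. For $e\in S$, let
$v(e)$ be the Euclidean distance between the ends of a lift $\tilde e$ of
$e$. The triangle inequality gives $M_Sv\ge\mu v$. By
Lemma~\ref{lemma:pf}, $M_S^kv=\mu^kv$ for all $k$.

Now $\mu^{-k}(M_S^kv)(e)$ is the length of the polygon inscribed in
$\tilde e$ whose vertices are the ends of the subedges of depth $k$. So
all these vertices lie on the chord of $\tilde e$. They become dense in
$\tilde e$ as $k\to\infty$. Hence $\tilde e$ is a line segment.

For some $k\ge1$, the map $F^k$ takes a subedge of $e$ onto $e$. So
multiplication by $\lambda^{nk}$ preserves the direction of $\tilde e$ up
to a rotation in the deck group. Thus $\lambda^{12nk}$ is real. This
proves Theorem~\ref{thm:lattes}.
\end{proof}

\begin{ex}\label{ex:three}
Let the deck group consist of the maps $z\mapsto i^kz+\omega$ with
$\omega\in\mathbb Z[i]$. Multiplication by $2+i$ induces a Latt\`es map
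of degree 5 with three postcritical points. The Gaussian primes $2+i$ and
$2-i$ are not associates, so no positive power of $2+i$ is real. Hence no
graph attains $h(f)=\frac12\log5$.
\end{ex}

\section{A finite subdivision rule of degree 23}\label{sec:rule}

In this section we construct the map of Theorem~\ref{thm:main}. The
construction is close in spirit to the blowing up of arcs by Pilgrim and
Tan Lei \cite{PT} and to the flapped pillows of Bonk, Hlushchanka and
Iseli \cite{BHI}.

\emph{The pillowcase.} We view $S^2$ as the quotient of $\mathbb R^2$ by
the group generated by the half-turns about the points of $\mathbb Z^2$.
Let $\wp$ be the quotient map. The unit square projects to the
\emph{front} face. The reflection $(x,y)\mapsto(-x,y)$ induces an
involution $\tau$ which exchanges the front with the \emph{back} and
fixes their common boundary $C$ pointwise. Let $b$, $t$, $l$ and $r$ be
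the bottom, top, left and right sides of $C$. Let $P$ be the set of four
corners.

\emph{The disk $Q$.} Begin with the polygon
$([1,4]\times[0,1])\cup([0,5]\times[1,5])$, which is tiled by 23 unit
squares. For $0\le y\le1$, identify $(0,2-y)$ with $(0,2+y)$ and
$(5,2-y)$ with $(5,2+y)$. See Figure~\ref{fig:Q}. The result is a closed
disk $Q$. The identifications are half-turns about points of
$\mathbb Z^2$, so $\wp$ is well defined on $Q$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\fill[black!10] (0,1) rectangle (5,3);
\draw (0,1) grid (5,5);
\draw (1,0) grid (4,1);
\draw[line width=2.2pt] (0,1)--(1,1) (4,1)--(5,1);
\node[below] at (.5,1) {$u_l$};
\node[below] at (4.5,1) {$u_r$};
\node at (.5,1.5) {$X_l$};
\node at (4.5,1.5) {$X_r$};
\draw[<->] (-.1,1.5) to[bend left=70] (-.1,2.5);
\draw[<->] (5.1,1.5) to[bend right=70] (5.1,2.5);
\fill (1,0) circle (2.5pt) (4,0) circle (2.5pt)
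      (0,5) circle (2.5pt) (5,5) circle (2.5pt);
\node[below] at (2.5,0) {$b$};
\node[above] at (2.5,5) {$t$};
\node at (6.3,.5) {$U_1$};
\node at (6.3,2) {$B$};
\node at (6.3,3.5) {$U_2$};
\node at (6.3,4.5) {$U_3$};
\end{tikzpicture}
\caption{The disk $Q$. Arrows show identified edges, and dots show the
corners. Lines of even height map to $b$, and lines of odd height map
to $t$.}
\label{fig:Q}
\end{figure}

\emph{The map $f_0$.} Identify $Q$ with the front by an
orientation-preserving homeomorphism which takes $[1,4]\times\{0\}$ to
$b$ and $[0,5]\times\{5\}$ to $t$. Define $f_0=\wp$ on $Q$ and
$f_0=\tau\circ f_0\circ\tau$ on the back. These definitions agree on $C$.
Each of the 46 resulting squares maps homeomorphically onto a face,
preserving orientation. So $f_0$ is a branched covering of degree 23, and
it is the subdivision map of a finite subdivision rule with two tiles.

We record some features of this rule.
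\begin{enumerate}
\item[(Q1)] The side $b$ consists of three edges, each mapping onto $b$.
The side $t$ consists of five edges, each mapping onto $t$.
\item[(Q2)] The side $l$ consists of four edges. The second from the
bottom is $u_l=[0,1]\times\{1\}$, which maps onto $t$. The other three
map onto $l$ or $r$. The same holds for $r$, with
$u_r=[4,5]\times\{1\}$.
\item[(Q3)] No square meets both $b$ and $t$. No square meets both $l$
and $r$, since those meeting $l$ lie in $x\le2$ and those meeting $r$ lie
in $x\ge3$.
\end{enumerate}

The map $f_0$ permutes the corners, and its local degree at each of them
is 1. The local degree is also 1 at the points $(0,2)$ and $(5,2)$ of
either face. It is 3 at the four ends of $u_l$ and $u_r$, and it is 2 at
every other vertex. So the postcritical set is $P$, and there are no
periodic critical points. The orbifold weight is 2 at the bottom corners
and 6 at the top corners. In particular, the orbifold is hyperbolic.

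\begin{prop}\label{prop:rational}
The map $f_0$ is equivalent to a rational map.
\end{prop}

\begin{proof}
We use Pilgrim's refinement \cite{P} of Thurston's theorem \cite{DH}. It
says the following about a Thurston map with hyperbolic orbifold which is
not equivalent to a rational map. Pull back any complex structure
repeatedly. Then the essential nonperipheral simple closed curves in
$S^2\setminus P$ whose hyperbolic lengths tend to 0 form a nonempty
multicurve, and this multicurve is a Thurston obstruction.

Suppose that $f_0$ is not equivalent to a rational map. Since $|P|=4$,
this multicurve is a single curve $\gamma$. Being an obstruction means
that $\sum1/d_i\ge1$, where the $d_i$ are the degrees of $f_0$ on the
components of $f_0^{-1}(\gamma)$ which are isotopic to $\gamma$.

Start with a complex structure for which $\tau$ is anticonformal. Because
$\tau$ commutes with $f_0$, it is anticonformal for every pullback. So
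$\tau$ preserves the isotopy class of $\gamma$. Such classes are
classified by their slopes, and $\tau$ changes the sign of the slope.
Hence $\gamma$ is horizontal or vertical.

The preimage of the horizontal curve $y=1/2$ consists of the horizontal
midlines of the squares. Those at heights $3/2$ and $5/2$ form one
inessential curve in each face. Those at heights $1/2$, $7/2$ and $9/2$
form horizontal curves of degrees 3, 5 and 5. The sum is $11/15$.

The preimage of the vertical curve $x=1/2$ consists of the vertical
midlines. The two outer columns give peripheral curves about the top
corners. The three inner columns give vertical curves of degree 5. The
sum is $3/5$.

Both sums are less than 1. This proves Proposition~\ref{prop:rational}.
\end{proof}

From now on $f$ denotes a rational map equivalent to $f_0$. By (BM1) it
is expanding and its Julia set is the sphere. By (Q1)--(Q3) and
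Lemma~\ref{lemma:straight}, $f$ is the subdivision map of a rule weakly
isomorphic to that of $f_0$. We keep the same names for corresponding
cells, and we continue to call the tiles of level 1 \emph{squares}.

Let $U_1$, $B$, $U_2$ and $U_3$ be the unions of the squares, on both
faces, whose heights in Figure~\ref{fig:Q} lie in $[0,1]$, $[1,3]$,
$[3,4]$ and $[4,5]$, respectively. In this list only consecutive sets
meet, and
\begin{equation}\label{eq:seams}
f(U_1\cap B)=t,\qquad f(B\cap U_2)=t,\qquad f(U_2\cap U_3)=b.
\end{equation}

\section{Graphs of nearly minimal entropy}\label{sec:graphs}

The curve $C$ is invariant, but it has entropy $\log5$ because of the
side $t$. We cannot simply delete $t$, since $u_l$ and $u_r$ map onto it.
We first replace these two edges by short detours.

\begin{prop}\label{prop:upper}
For every $N\ge1$ there is an $f$-invariant spanning graph $G_N$ with
$\htop(f|G_N)\le\log(3+3^{1-N})$.
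\end{prop}

\begin{proof}
Set $c_0=b$ and $c_{k+1}=U_3\cap f^{-1}(c_k)$. Every square of $U_3$ maps
onto a face, with its upper edge going to $t$ and its lower edge going to
$b$. So $c_1=U_2\cap U_3$. By induction, every $c_k$ with $k\ge1$ is a
Jordan curve which crosses each face once from $l$ to $r$, and which lies
strictly between $c_{k-1}$ and $t$.

Let $\Sigma=C\cup c_1\cup\dots\cup c_N$. Its vertices are the corners and
the points where $c_1,\dots,c_N$ cross $C$. The map $f$ takes $\Sigma$
into itself and vertices to vertices. The graph $\Sigma$ cuts each face
into quadrilaterals $T_0,\dots,T_N$, numbered from the bottom. We call
the edges of $\Sigma$ in $l\cup r$ \emph{vertical} and the others
\emph{horizontal}. The vertical sides of $T_k$ have \emph{type} $k$.

Next we make the detours. Let $X_l$ be the front square containing $u_l$.
It meets $C$ exactly in $u_l$. Let $X'_l\subseteq X_l$ be the preimage of
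the tile $T_N$ of the face $f(X_l)$. This is a closed disk which meets
$\Sigma$ exactly in $u_l$. The rest of its boundary is an arc $u_l'$
which maps onto two vertical edges of type $N$ and one edge of $c_N$.
Define $X_r$, $X_r'$ and $u'_r$ in the same way.

The disks $X_l'$ and $X_r'$ are disjoint. Push $u_l$ across $X_l'$ to
$u'_l$, and push $u_r$ across $X_r'$ to $u'_r$. This gives a
homeomorphism $\varphi$ which is isotopic to the identity rel $P$, is
supported near these disks, and fixes the rest of $\Sigma$. Since
$\varphi(\Sigma)\subseteq f^{-1}(\Sigma)$, the map $g=f\circ\varphi$ is
the subdivision map of a finite subdivision rule $\cR_N$ with 1-skeleton
$\Sigma$. It acts on edges as follows.
\begin{itemize}
\item The edge $b$ covers itself three times, and $t$ covers itself five
times. For $k\ge1$, an edge of $c_k$ maps to a path of five edges in
$c_{k-1}$.
\item An edge of type $k$, where $1\le k\le N-1$, maps onto an edge of
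type $k-1$.
\item An edge of type $N$ covers one edge of type $N-1$ and one of type
$N$.
\item An edge of type 0 covers two edges of every type, two further edges
of type $N$, and one edge of $c_N$.
\end{itemize}
In particular, $\cR_N$ is edge subdividing.

We check that $\cR_N$ is edge separating. Under $\varphi$, every tile in
the first subdivision of $T_0$ maps into one square. No square meets both
$b$ and $c_1$. Every square which contains an arc of $\varphi(l)$ meets
$l$. Indeed, an arc of $u_l'$ can lie only in $X_l$ or in a square
adjacent to $X_l$ along a vertical side, and each of these contains an
end of $u_l$. The same holds for $r$. By (Q3), both pairs of opposite
sides of $T_0$ are separated in the first subdivision.

The tile $T_N$ is subdivided into two rows of five tiles, so the same is
true of $T_N$. For $1\le k\le N-1$, the tile $T_k$ is subdivided into one
row of five copies of $T_{k-1}$. So its vertical sides are separated at
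once, and its horizontal sides are separated after $k+1$ subdivisions.

Let $G$ be $\Sigma$ with the interior of $t$ removed. This is a spanning
graph, and the list above shows that $g(G)\subseteq G$. By
Lemma~\ref{lemma:straight}, $f$ has a Markov graph $G_N$ with the same
transition matrix.

Horizontal edges map to horizontal edges, so this matrix is block
triangular. The horizontal block has spectral radius 3. For the vertical
block, give an edge of type $k<N$ the weight $2\cdot3^{-k-1}$, and give
an edge of type $N$ the weight $3^{-N}$. These $N+1$ weights add up to 1.
The image of an edge of type $k\ge1$ has three times the weight of that
edge. The vertical edges in the image of an edge of type 0 have total
weight
\[
2+2\cdot3^{-N}=(3+3^{1-N})\cdot\tfrac23 .
\]
So the vertical block has spectral radius at most $3+3^{1-N}$. This
proves Proposition~\ref{prop:upper}.
\end{proof}

\section{The height function}\label{sec:height}

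To exclude the value $\log3$, we need a length which scales exactly, not
merely up to constants. We use a limiting form of the fat path count in
which only passages across the rows $U_1$, $U_2$, $U_3$ and their
subrows are counted.

\emph{The function $H$.} Consider the continuous functions
$H\co S^2\to[0,1]$ with $H=0$ on $b$ and $H=1$ on $t$. By
\eqref{eq:seams} and (Q1), the right side of the equation
\begin{equation}\label{eq:H}
H(x)=\begin{cases}
\frac13H(f(x))&\text{if }x\in U_1,\\[2pt]
\frac13&\text{if }x\in B,\\[2pt]
\frac23-\frac13H(f(x))&\text{if }x\in U_2,\\[2pt]
\frac23+\frac13H(f(x))&\text{if }x\in U_3
\end{cases}
\end{equation}
defines a self-map of this space of functions. It is a contraction in the
supremum norm. From now on $H$ is its fixed point. For a path $\gamma$ in
$S^2$, let $\Var(\gamma)\in[0,\infty]$ be the total variation of
$H\circ\gamma$.

\begin{lemma}\label{lemma:H}
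The function $H$ has the following properties.
\begin{enumerate}
\item The oscillation of $H$ on a tile of level $m$ is at most $3^{-m}$.
\item $H^{-1}(1)=t$.
\item $\Var(f\circ\gamma)\ge3\Var(\gamma)$ for every path $\gamma$.
\item If $\Var(f\circ\gamma)=3\Var(\gamma)<\infty$ and $H\circ\gamma$
takes both values 0 and 1, then the image of $f\circ\gamma$ contains a
nondegenerate subarc of $t$.
\item If $H\circ\gamma$ is not constant, then $H\circ f^m\circ\gamma$
takes both values 0 and 1 for some $m\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement 1 follows from \eqref{eq:H} by induction, since every tile of
positive level lies in a square.

If $H(x)=1$, then $x\in U_3$ and $H(f(x))=1$. We claim that, for every
$m$, each face which contains such a point $x$ has a level $m$ tile which
contains $x$ and meets $t$. This is clear for $m=0$. For the inductive
step, choose a square $X\subseteq U_3$ in the given face with $x\in X$.
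The face $f(X)$ has a level $m$ tile which contains $f(x)$ and meets $t$.
Its preimage in $X$ contains $x$ and meets the upper edge of $X$, which
lies in $t$. This proves the claim. Since $f$ is expanding, $x\in t$.
This proves statement 2.

For statement 3, let $\alpha$ be a subpath of $\gamma$ at whose ends $H$
takes different values $y$ and $y'$. Cut the interval between $y$ and
$y'$ at $\frac13$ and $\frac23$. There are nonoverlapping subpaths of
$\alpha$, one for each resulting interval $I$, along which $H$ passes
from one end of $I$ to the other and otherwise stays in the interior of
$I$. Each of these subpaths lies in a single $U_i$. By \eqref{eq:H},
$H\circ f$ changes by $3|I|$ along it. So
$\Var(f\circ\alpha)\ge3|y-y'|$. Summing over partitions of $\gamma$
proves statement 3.

In the situation of statement 4, $\gamma$ meets both of the disjoint
closed sets $U_1$ and $U_2\cup U_3$. So it has a nonconstant subpath
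$\alpha$ in $B$ with one end in $U_1\cap B$. We have $\Var(\alpha)=0$.
Applying statement 3 to the rest of $\gamma$ gives
\[
\Var(f\circ\gamma)\ge3\Var(\gamma)+\Var(f\circ\alpha).
\]
Hence $H\circ f$ is constant on $\alpha$. By \eqref{eq:seams} the
constant is 1, so $f\circ\alpha$ lies in $t$ by statement 2. The path
$f\circ\alpha$ is not constant because $f$ is finite-to-one. This proves
statement 4.

Let $Z\co[0,1]\to[0,1]$ be the map given by $3y$, $2-3y$ and $3y-2$ on
the three thirds of the interval. By \eqref{eq:H}, $H(f(x))=Z(H(x))$
whenever $H(x)\ne\frac13$. So if the range of $H\circ\gamma$ is a
nondegenerate interval $J$, then the range of $H\circ f\circ\gamma$,
being closed, contains $Z(J)$. For some $m$ and $j$, the interval $J$
contains $[j3^{-m},(j+1)3^{-m}]$, which $Z^m$ maps onto $[0,1]$. This
proves statement 5 and Lemma~\ref{lemma:H}.
\end{proof}

\begin{thm}\label{thm:main}
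The rational map $f$ has degree 23, four postcritical points, hyperbolic
orbifold and Julia set the sphere. Moreover,
\begin{enumerate}
\item there are $f$-invariant spanning graphs with entropy arbitrarily
close to $\log3$;
\item $\htop(f^n|G)>n\log3$ for every $n\ge1$ and every $f^n$-invariant
spanning graph $G$.
\end{enumerate}
Thus $h(f)=\log3$, this infimum is not attained, and for no $n$ is there
a graph of minimal entropy among the $f^n$-invariant spanning graphs.
\end{thm}

\begin{proof}
The first sentence was proved in \S\ref{sec:rule}. By
Proposition~\ref{prop:upper}, everything else follows from statement 2.
So let $F=f^n$ and $\mu=3^n$, and suppose that $G$ is an $F$-invariant
spanning graph with $\htop(F|G)\le\log\mu$. By Lemma~\ref{lemma:markov}
we may assume that $G$ is a Markov graph with $\rho(M)\le\mu$. We will
show that $G$ contains $t$.

Call an edge or subedge \emph{active} if $H$ is not constant on it. There
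are active edges, because $G$ joins a bottom corner to a top corner. The
classes of edges are partially ordered by the relation of leading to. So
we may choose a class $S$ which contains an active edge $e_0$ and leads
to no active edge outside $S$.

We first show that $\Var(e)<\infty$ for every $e\in S$. By statement 3 of
Lemma~\ref{lemma:H}, $F^k$ maps an active depth $k$ subedge of $e$ onto
an active edge, which must belong to $S$. So the number of these subedges
is at most the sum of row $e$ of $M_S^k$. Taking $e=e_0$ shows that
$M_S\ne0$. Thus $M_S$ is irreducible and has a positive eigenvector. It
follows that the row sums of $M_S^k$ are at most $K_1\mu^k$ for some
constant $K_1$.

By statement 2 of Lemma~\ref{lemma:markov} and statement 1 of
Lemma~\ref{lemma:H}, the oscillation of $H$ on a subedge of depth $k$ is
at most $K\mu^{-k}$. So for a partition of $e$ by $p$ points, the sum of
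the absolute increments of $H$ is at most $(K_1\mu^k+2p)K\mu^{-k}$.
Letting $k\to\infty$ gives $\Var(e)\le K_1K$.

Now put $v(e)=\Var(e)$ for $e\in S$. The path $F^k\circ e$ is a
concatenation of edges, and those outside $S$ have variation 0. Hence
\[
\Var(F^k\circ e)=(M_S^kv)(e).
\]
Statement 3 of Lemma~\ref{lemma:H} gives $M_Sv\ge\mu v$, so $M_Sv=\mu v$
by Lemma~\ref{lemma:pf}. The sequence $3^{-m}\Var(f^m\circ e_0)$ is
nondecreasing, and we have just seen that it equals $v(e_0)$ whenever $n$
divides $m$. So it is constant and finite.

By statement 5 of Lemma~\ref{lemma:H}, there is an $m$ such that $H$
takes both values 0 and 1 along $\gamma=f^m\circ e_0$. By the previous
paragraph, statement 4 applies to $\gamma$. So $f^{m+1}(e_0)$ contains a
nondegenerate subarc of $t$. This subarc contains an edge of some level
$j$, which $f^j$ maps onto $t$ by (Q1). Since $f(t)=t$, it follows that
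$t\subseteq F^k(e_0)\subseteq G$ for all large $k$.

But $t$ consists of five edges which $f$ maps onto $t$. Therefore
\[
\htop(F|G)\ge\htop(F|t)=n\log5>\log\mu .
\]
This contradiction proves Theorem~\ref{thm:main}.
\end{proof}

\noindent{\bf Remarks:}
\begin{enumerate}
\item The number of edges of $G_N$ tends to infinity with $N$. So there
is no conflict with the finite attractor theorem of \cite{BDP}, which
applies to $f$ and concerns graphs of bounded complexity.
\item The obstruction is not arithmetic. The number $e^{h(f)}=3$ is the
spectral radius of many transition matrices.
\end{enumerate}

\section{Open questions}\label{sec:questions}

Theorem~\ref{thm:formula} shows that $h(f)$ has a meaning which does not
refer to invariant graphs. So it remains a natural candidate for the core
entropy of a rational map, even though no single graph need realize it.
We close with some questions which our arguments do not answer.

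\begin{enumerate}
\item Does every hyperbolic postcritically finite rational map have a
graph of minimal entropy, in the sense of \cite{CGZ2}?
\item Is $e^{h(f)}$ always an algebraic number?
\item Is there a non-Latt\`es map with three postcritical points for
which the infimum is not attained?
\item Is there an algorithm which decides, from a finite subdivision rule
for $f$, whether the infimum is attained?
\end{enumerate}

\end{document}
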